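# Bounds and sum rules for dijet production in DIS at small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k_T$ factorization formula for dijet production in deep inelastic scattering to all orders in eikonal multiple scattering, at leading order in the photon impact factor. The target is unpolarized and respects time reversal, but is otherwise arbitrary. We obtain the violation of the formula in closed form. We prove that its effect on the dijet rate, and on every azimuthal harmonic, is bounded in terms of the diffractive dipole cross section. For the second moment of the dijet imbalance the formula is exact if the Weizsäcker–Williams gluon is used, whereas improved TMD factorization gives an overestimate, which we calculate.

&nbsp;

Two jets produced in deep inelastic scattering at small $x$ recoil against the transverse momentum supplied by the target. If one gluon supplies it, the dijet rate and the azimuthal decorrelation follow from the unintegrated gluon distribution which describes $F_2$. Kwiecinski, Martin and Stasto [1] predicted both in this way. Their calculation carries no estimate of the error made by neglecting further exchanges, and their decorrelation prediction excludes the back-to-back region.

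Multiple scattering is now known to break this linear $k_T$ factorization [2]. The full eikonal cross section contains the quadrupole, a correlator of four Wilson lines which $F_2$ does not determine [3]. It is usually evaluated in a Gaussian approximation, which has numerical and analytic support [4, 5]. Alternatively one uses improved TMD (ITMD) factorization [6], which resums the kinematic power corrections and omits the genuine higher twists. The omitted terms have been estimated by power counting and computed for Gaussian targets [7]. Other work treats next-to-leading order [8] and finite-energy [9] corrections. We know of no bound on the multiple scattering error of either factorized formula for a general target.

Here we prove such a bound for the formula of [1]. The result, eqs. (16)–(19), confines the all-order dijet rate and azimuthal harmonics to intervals fixed by inclusive and diffractive scattering. For the second moment of the imbalance, back-to-back region included, we obtain an exact factorization, eq. (26), and the exact error of ITMD, eq. (28). No Gaussian, weak-field or large-$N_c$ approximation is made.

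We work at fixed photon virtuality $Q^2$, quark flavour and quark momentum fraction $\beta$, and omit $d\beta$ from all cross sections. Coordinates and momenta are transverse vectors. The photon wave functions may be written as real vectors,

$$
\psi_L=2cQ\beta(1-\beta)K_0(\varepsilon r),\qquad
\psi_T=c\left(\zeta\,\varepsilon K_1(\varepsilon r)\,\hat r,\; m_qK_0(\varepsilon r)\right), \tag{1}
$$

where $\varepsilon^2=\beta(1-\beta)Q^2+m_q^2$, $\zeta^2=\beta^2+(1-\beta)^2$ and $c^2=3\alpha e_q^2/2\pi^2$.

The target is a rotationally invariant ensemble of Wilson lines $V(x)\in SU(3)$, taken at one value of the gluon momentum fraction $x_g$. We take $V=1$ outside a fixed disc. We regulate the ultraviolet so that $V$ is smooth, with finite moments of its gradient; the constants in our bounds do not depend on the regulator. With $\|X\|^2=\mathrm{tr}\,XX^\dagger$, the all-order cross section is [3, 7]

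$$
\frac{d\sigma}{d^2p_1d^2p_2}=\frac{1}{3(2\pi)^4}\left\langle\Big\|\int d^2x\,d^2y\;e^{-ip_1\cdot x-ip_2\cdot y}\,\psi(x-y)\,[V(x)V^\dagger(y)-1]\Big\|^2\right\rangle , \tag{2}
$$

summed over the components of $\psi$. We place the quark and antiquark at $x_1,x_2$ in the amplitude and at $x_4,x_3$ in its conjugate. We write $V_i=V(x_i)$ and

$$
s_{ij}=\tfrac13\mathrm{tr}\,V_iV_j^\dagger,\qquad n_{ij}=1-\mathrm{Re}\,s_{ij},\qquad s_{1234}=\tfrac13\mathrm{tr}\,V_1V_2^\dagger V_3V_4^\dagger . \tag{3}
$$

The colour factor in (2) is then $\langle 1-s_{12}-s_{34}+s_{1234}\rangle$. Quark and antiquark jets are not distinguished, so we symmetrize (2) in $p_1\leftrightarrow p_2$. This replaces the colour factor by its real part.

Our one dynamical assumption about the target is

$$
\mathrm{Re}\langle s_{1234}\rangle=\mathrm{Re}\langle s_{1432}\rangle . \tag{4}
$$

This is the mirror symmetry of Iancu and Triantafyllopoulos [5]. It expresses time reversal, holds in the McLerran–Venugopalan model and is preserved by JIMWLK evolution.

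The total cross section is $\int d^2r\,|\psi|^2\hat\sigma(r)$, where $\hat\sigma(r)=2\int d^2b\,\langle n(b+r,b)\rangle$. Thus $F_2$ measures the gluon distribution $f$ defined by

$$
\alpha_Sf(k^2)=\frac{k^4}{(2\pi)^3}\langle\|\tilde V(k)\|^2\rangle,\qquad
\hat\sigma(r)=\frac{4\pi}{3}\int\frac{d^2k}{k^4}\,\alpha_Sf\,(1-\cos k\cdot r), \tag{5}
$$

where $\tilde V(k)=\int d^2x\,e^{-ik\cdot x}(V-1)$. If the square bracket in (2) is replaced by $V(x)-V(y)$, the integral factorizes and gives

$$
\frac{d\sigma_{\rm lin}}{d^2p_1d^2p_2}=\frac{\alpha_Sf(k^2)}{6\pi k^4}\,\big|\tilde\psi(p_1)-\tilde\psi(-p_2)\big|^2,\qquad k=p_1+p_2 . \tag{6}
$$

The transforms of $K_0$ and $\varepsilon K_1\hat r$ are $2\pi/(p^2+\varepsilon^2)$ and $-2\pi ip/(p^2+\varepsilon^2)$. With $F_{T,L}=Q^2\sigma_{T,L}/4\pi^2\alpha$, eq. (6) is therefore the formula given by eqs. (4), (6) and (7) of [1], at fixed $x_g$.

We first find the difference between (2) and (6). The colour factor of (6) is $\langle n_{13}+n_{24}-n_{14}-n_{23}\rangle$, so that of $d\sigma-d\sigma_{\rm lin}$ is

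$$
t=\langle \mathrm{Re}\,s_{1234}-1+n_{12}+n_{23}+n_{34}+n_{41}-n_{13}-n_{24}\rangle . \tag{7}
$$

It is known that $t$ vanishes for two-gluon exchange [5]. To evaluate it for fields of any strength, put $d_{ij}=V_i-V_j$ and consider

$$
T=\tfrac13\,\mathrm{tr}\;d_{12}\,d_{23}^\dagger\,d_{34}\,d_{41}^\dagger . \tag{8}
$$

Unitarity gives $d_{12}d_{23}^\dagger=V_1V_2^\dagger+V_2V_3^\dagger-V_1V_3^\dagger-1$, and similarly for $d_{34}d_{41}^\dagger$. Multiplying out,

$$
\begin{aligned}
T={}&(s_{1234}+s_{42}-s_{32}-s_{12})+(s_{24}+s_{2341}-s_{21}-s_{23})\\
&-(s_{14}+s_{43}-1-s_{13})-(s_{34}+s_{41}-s_{31}-1).
\end{aligned} \tag{9}
$$

Since $s_{2341}=s_{1432}^*$ and $s_{ji}=s_{ij}^*$, eqs. (4), (7) and (9) give

$$
t=\tfrac12\,\mathrm{Re}\langle T\rangle . \tag{10}
$$

The entire violation of $k_T$ factorization is thus a single trace of four Wilson line differences.

Now weight the two jets with bounded functions $g(p_1)$ and $h(p_2)$. We take $g(p)=g_\infty+\int d^2u\,\hat g(u)e^{ip\cdot u}$, with $\hat g$ integrable or square integrable, and likewise for $h$. At fixed $\beta$ this covers cuts on the transverse momentum and rapidity of each jet in the $\gamma^*p$ frame. It also covers every harmonic $\cos n\phi$ of the angle between the jets, in bins of $|p_1|$ and $|p_2|$, since $e^{in\phi}$ is a product of one phase for each jet. By Parseval's theorem the error of (6) is

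$$
\begin{aligned}
\Delta&\equiv\int g(p_1)h(p_2)\,(d\sigma-d\sigma_{\rm lin})\\
&=\int\prod_{i=1}^4d^2x_i\;\hat g(x_1-x_4)\,\hat h(x_2-x_3)\;\psi(x_1-x_2)\cdot\psi(x_4-x_3)\;t .
\end{aligned} \tag{11}
$$

The constants $g_\infty$ and $h_\infty$ drop out because $T$ vanishes when neighbouring points coincide. In particular $h=1$ gives $\Delta=0$, which recovers the known linear formula for the single-jet spectrum [10].

To bound $T$ we use a property of $SU(3)$. Let $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$ be the eigenvalues of $V_iV_j^\dagger$, so that the singular values of $d_{ij}$ are $a_l=|1-e^{i\theta_l}|$. Because the determinant is 1, the $a_l$ are the sides of the triangle with vertices $1$, $e^{i\theta_1}$ and $e^{i(\theta_1+\theta_2)}$. By Heron's formula, $(\sum a_l^2)^2-2\sum a_l^4$ is 16 times its squared area, and so is non-negative. As $\sum a_l^2=6n_{ij}$, we find

$$
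\mathrm{tr}\,(d_{ij}d_{ij}^\dagger)^2\le 18\,n_{ij}^2 . \tag{12}
$$

Hölder's inequality for matrices, $|\mathrm{tr}\,X_1X_2X_3X_4|\le\prod_l[\mathrm{tr}(X_lX_l^\dagger)^2]^{1/4}$, then gives for every field configuration

$$
\tfrac12|T|\le 3\,(n_{12}\,n_{23}\,n_{34}\,n_{41})^{1/2}. \tag{13}
$$

The constant 3 cannot be lowered. Equality holds for $x_1=x_3$, $x_2=x_4$ and $V$ in an $SU(2)$ subgroup acting on two of the colours.

This configuration also provides a check. For a Gaussian target $\langle s_{1212}\rangle=2\langle s_{12}\rangle^{5/2}-\langle s_{12}\rangle$ [4], so (7) gives $t\simeq\frac{15}{4}\langle n\rangle^2$ in weak fields. There $n$ is a sum of squares of eight independent Gaussian variables of equal variance. Hence $3\langle n^2\rangle=\frac{15}{4}\langle n\rangle^2$, and the bound is attained.

The mean square of the dipole amplitude is itself observable. Projecting (2) onto a colour singlet pair gives the diffractive $q\bar q$ cross section, with target dissociation included:

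$$
\sigma^D=\int d^2r\,|\psi(r)|^2D(r),\qquad D(r)=\int d^2b\,\big\langle|1-s(b+r,b)|^2\big\rangle . \tag{14}
$$

The function $D$ plays the part in diffraction that $\hat\sigma$ plays in $F_2$. It is bounded, since $|s|\le1$ implies $D\le\hat\sigma$.

Let $\bar t$ be the integral of $t$ over a common translation of the four points, and let $r_i=x_i-x_{i+1}$ with $x_5=x_1$. We apply Hölder's inequality to (13), over both the translation and the ensemble, and use $n\le|1-s|$. This gives

$$
|\bar t\,|\le3\,[D(r_1)D(r_2)D(r_3)D(r_4)]^{1/4}. \tag{15}
$$

Inserting (15) into (11), we obtain our main result,

$$
\boxed{\;|\Delta|\le3\int\prod_{i=1}^4d^2r_i\;\delta^{(2)}\Big(\sum_i r_i\Big)\,F(r_1)\,H(r_2)\,F(r_3)\,G(-r_4)\;} \tag{16}
$$

where $F=|\psi|D^{1/4}$, $G=|\hat g|D^{1/4}$ and $H=|\hat h|D^{1/4}$. The central value of a dijet observable is given by $\hat\sigma$, and its largest possible error by $D$. No knowledge of the quadrupole is needed.

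Two simpler forms follow. Write $\|\cdot\|_q$ for the $L^q$ norm in the plane. The Cauchy–Schwarz inequality in $r_2$ gives $|\Delta|\le3\|F\|_1^2\|G\|_2\|H\|_2$, which is finite for all the cuts and binned harmonics described above. For the cut $|p_1|,|p_2|>p_0$ used in [1] we have $\hat g=\hat h=-p_0J_1(p_0u)/2\pi u$, and so

$$
|\Delta|\le\frac{3p_0^2}{2\pi}\left[\int d^2r\,|\psi|\,D^{1/4}\right]^2\int_0^\infty\frac{du}{u}\,J_1^2(p_0u)\,D^{1/2}(u). \tag{17}
$$

The second form contains only integrated cross sections. The integral in (16) is the integral over $d^2p/(2\pi)^2$ of a product of four Fourier transforms. We apply Hölder's inequality to this product, followed by the sharp Hausdorff–Young inequality [11], which in two dimensions reads

$$
\int \frac{d^2p}{(2\pi)^2}\,|\tilde F|^4\le\frac{16}{27}\,\|F\|_{4/3}^4 .
$$

Writing $F=|\psi|^{1/2}(|\psi|^2D)^{1/4}$, Hölder's inequality also gives $\|F\|_{4/3}^4\le\|\psi\|_1^2\,\sigma^D$, and similarly for $G$ and $H$. Hence, for $|\hat g|=|\hat h|$,

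$$
|\Delta|\le\frac{16}{9}\,\|\psi\|_1\,\|\hat g\|_1\left[\sigma^D\int d^2u\,|\hat g|^2D\right]^{1/2}. \tag{18}
$$

The same proof applies to a weight $g(p_1)\cdot h(p_2)$ with vector-valued $g$ and $h$.

Consider the smooth cut $g=h=p^2/(p^2+p_0^2)$. It has $|\hat g|=p_0^2K_0(p_0u)/2\pi$ and $\|\hat g\|_1=1$. The vector weight $g=h=p_0\,p/(p^2+p_0^2)$, which measures $\cos\phi$, has $|\hat g|=p_0^2K_1(p_0u)/2\pi$ and $\|\hat g\|_1=\pi/2$. In each case $|\hat g|$ is proportional to a photon wave function, so the last integral in (18) is another diffractive cross section. For massless quarks $\|\psi_L\|_1=4\pi c/Q$ and $\|\psi_T\|_1=\pi^2c\,\zeta/\varepsilon$, and we obtain

$$
|\Delta|\le C\,\sqrt{\sigma^D\,\sigma^D_{\rm ref}}\,, \tag{19}
$$

where $\sigma^D_{\rm ref}$ is taken at $Q=2p_0$ and $\beta=\frac12$, for the same flavour and $x_g$. The coefficients $C$ are listed in Table 1.

| observable | polarization in $\sigma^D_{\rm ref}$ | $C$ for $\gamma^*_L$ | $C$ for $\gamma^*_T$ |
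|---|---|---|---|
| rate with the smooth cut | $L$ | $32p_0/(9Q)$ | $8\pi\zeta p_0/(9\varepsilon)$ |
| $\cos\phi$ moment | $T$ | $16\sqrt2\,\pi p_0/(9Q)$ | $4\sqrt2\,\pi^2\zeta p_0/(9\varepsilon)$ |

*Table 1: The coefficient in the bound (19), for massless quarks.*

For example, a longitudinal photon with $\varepsilon=p_0$ and the smooth cut gives $|\Delta|\le\frac{16}{9}\sigma^D$. To indicate the size of this, take $\hat\sigma=\sigma_0(1-e^{-r^2Q_s^2/4})$ [12] and $D=\nu\hat\sigma^2/2\sigma_0$, where $\nu$ allows for dissociation. To leading order in $Q_s^2/p_0^2$, the diffractive fraction is $2\nu Q_s^2/5p_0^2$ and the cut retains $3/10$ of the total cross section. To this order

$$
\frac{|\Delta|}{\sigma_{\rm lin}}\le\frac{64}{27}\,\nu\,\frac{Q_s^2}{p_0^2}. \tag{20}
$$

This is about 7% for the illustrative values $p_0=4$ GeV, $Q_s^2=0.4$ GeV$^2$ and $\nu=5/4$.

The same photon and cut show that $\sigma^D$ is the true order of the error. Normalize $\psi=K_0(\varepsilon r)/2\pi$, and let $\mathcal K$ be the operator with kernel $\psi(x-y)[V(x)-V(y)]$. Then (10) and (11) read $\Delta=\frac16\varepsilon^4\langle\mathrm{Tr}(\mathcal K\mathcal K^\dagger)^2\rangle$. For slowly varying fields, $V(x)-V(y)\to r\cdot\nabla V$ and (12) becomes an equality. Let $I$ be $\int d^2b\,\langle\|\hat r\cdot\nabla V\|^4\rangle$, averaged over directions $\hat r$. In this limit

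$$
\Delta\simeq\frac{\varepsilon^4I}{12}\int\frac{d^2p}{(2\pi)^2}\Big|\nabla_p\frac1{p^2+\varepsilon^2}\Big|^4=\frac{I}{315\pi\varepsilon^6},\qquad
\sigma^D\simeq\frac I{36}\int d^2r\,r^4\psi^2=\frac{2I}{135\pi\varepsilon^6}.
$$

Thus $\Delta/\sigma^D\to3/14$, and the best constant in this case lies between $3/14$ and $16/9$.

The coefficients in Table 1 grow when $Q^2\ll p_0^2$, which is where the prediction of [1] falls below the data. There we can do better. Suppose that $m_q=0$ and $D(r)\le\sigma_0(\kappa r)^{4\gamma}$ for some scale $\kappa$ and some $0<\gamma\le1$. We show that, for the smooth cut and either polarization,

$$
|\Delta|\lesssim c^2\sigma_0\left(\frac{\kappa}{p_0}\right)^{4\gamma}\ln\left(2+\frac{p_0}{\varepsilon}\right), \tag{21}
$$

where $\lesssim$ denotes an inequality up to a constant depending only on $\gamma$. The jet momentum alone therefore provides the power suppression.

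Put $u=x_1-x_4$, $v=x_2-x_3$, $\ell=|u|+|v|$ and $\rho=\frac12(x_1+x_4-x_2-x_3)$. The photon factor in (11) is $R=\psi(\rho+w)\cdot\psi(\rho-w)$, with $w=\frac12(u-v)$. From (1), $|\partial^j\psi|\lesssim c\,r^{-1-j}e^{-\varepsilon r/2}$ for $j=0,1,2$.

For $|\rho|<2\ell$, eq. (15) gives

$$
|R\,\bar t\,|\lesssim c^2\sigma_0\kappa^{4\gamma}\ell^{2\gamma}\,(|\rho+w|\,|\rho-w|)^{\gamma-1}.
$$

By Cauchy–Schwarz, the integral over this region is $\lesssim c^2\sigma_0(\kappa\ell)^{4\gamma}$.

For $|\rho|>2\ell$ we split $R$ and $t$ into parts even and odd under $u\to-u$, that is $x_1\leftrightarrow x_4$. Since $\hat g$ is even, only $R_+\bar t_++R_-\bar t_-$ contributes. In (7) the combination $n_{12}+n_{34}-n_{13}-n_{24}$ is odd. The even part of $\mathrm{Re}\,s_{1234}$ is $\frac1{12}\mathrm{tr}(X+X^\dagger)(Y+Y^\dagger)$, with $X=V_4^\dagger V_1$ and $Y=V_2^\dagger V_3$. Using $X+X^\dagger=2-d_{41}^\dagger d_{41}$, its analogue for $Y$, and (12), we find

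$$
t_+=\tfrac1{12}\big\langle\mathrm{tr}\,d_{41}^\dagger d_{41}\,d_{23}^\dagger d_{23}\big\rangle,\qquad
|\bar t_+|\le\tfrac32\,[D(u)D(v)]^{1/2}\lesssim\sigma_0(\kappa\ell)^{4\gamma}. \tag{22}
$$

For the odd part, (15) gives $|\bar t_-|\lesssim\sigma_0\kappa^{4\gamma}(\ell|\rho|)^{2\gamma}$. Now $|R_+|\lesssim c^2|\rho|^{-2}e^{-\varepsilon|\rho|/2}$. Since $R$ is even in $w$, Taylor's theorem gives $|R_-|\lesssim c^2\ell^2|\rho|^{-4}e^{-\varepsilon|\rho|/2}$. As $\gamma\le1$, both products are $\lesssim c^2\sigma_0(\kappa\ell)^{4\gamma}|\rho|^{-2}e^{-\varepsilon|\rho|/2}$.

The whole $\rho$ integral is therefore $\lesssim c^2\sigma_0(\kappa\ell)^{4\gamma}\ln(2+1/\varepsilon\ell)$. The logarithm is at most $\ln(2+p_0/\varepsilon)+\ln(2+1/p_0\ell)$. Integration against $|\hat g(u)\hat g(v)|$, which falls exponentially on the scale $1/p_0$, proves (21).

We turn to the distribution of the imbalance $k$, where $k^2=p_1^2+p_2^2+2|p_1||p_2|\cos\phi$, integrated over the relative momentum of the pair. Here the error can be removed altogether. Multiplying the amplitude in (2) by $e^{ik\cdot a}$ translates both partons by $a$ and leaves $\psi$ unchanged. By unitarity,

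$$
\|V(x+a)V^\dagger(y+a)-V(x)V^\dagger(y)\|=\|W_a(x)-W_a(y)\|,\qquad W_a(x)=V^\dagger(x)V(x+a).
$$

Parseval's theorem then gives

$$
\int(1-\cos k\cdot a)\,d\sigma=\frac16\int d^2x\,d^2y\,|\psi(x-y)|^2\,\big\langle\|W_a(x)-W_a(y)\|^2\big\rangle . \tag{23}
$$

Shifted products of Wilson lines were used for the total momentum transfer by Kovner, Lublinsky and Weigert [13]. We draw two consequences from (23).

The first is a relation between dijet spectra. With $y=x-r$, the quantity $\frac16\|W_a(x)-W_a(y)\|^2$ is $1-\mathrm{Re}\,s_{1234}$ on the parallelogram $(x,\,x-r,\,x-r+a,\,x+a)$. By (4) its average is symmetric under $(r,a)\to(-a,-r)$. Define the impact factor $\Phi(k)=\int d^2r\,|\psi|^2(1-\cos k\cdot r)$. Let a prime denote any second choice of $Q^2$, $\beta$, flavour and polarization, at the same $x_g$. Integrating (23) against $|\psi'(a)|^2$, we obtain

$$
\int\Phi'(k)\,d\sigma=\int\Phi(k)\,d\sigma' . \tag{24}
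$$

For (6) this is immediate, since $d\sigma_{\rm lin}/d^2k=4\pi\alpha_Sf\,\Phi/3k^4$. We see that it survives any amount of multiple scattering. It contains no gluon distribution, and so tests (2) and (4) directly.

The second consequence is a sum rule. Let $A_i=iV\partial_iV^\dagger$, and resolve its Fourier transform parallel and perpendicular to $k$. In the normalization of (5), the Weizsäcker–Williams distribution [3] is

$$
f_{WW}=f_\parallel+f_\perp,\qquad\alpha_Sf_{\parallel,\perp}=\frac{k^2}{(2\pi)^3}\big\langle\|\tilde A_{\parallel,\perp}(k)\|^2\big\rangle\ge0 , \tag{25}
$$

and $f_\parallel-f_\perp$ is the distribution of linearly polarized gluons. At order $a^2$, eq. (23) gives

$$
\int k^2\,d\sigma=\frac13\int d^2x\,d^2y\,|\psi|^2\sum_i\big\langle\|B_i(x)-B_i(y)\|^2\big\rangle,\qquad B_i=iV^\dagger\partial_iV .
$$

The real quantities $\mathrm{tr}\,A_i(x)A_j(y)$ and $\mathrm{tr}\,B_i(x)B_j(y)$ are obtained by applying $-3\,\partial^2/\partial x_2^i\partial x_4^j$ to $s_{1234}$ and $s_{2341}$ respectively, at $x_1=x_2=x$ and $x_3=x_4=y$. By (4) their averages are equal. We may therefore replace $B$ by $A$, and Parseval's theorem yields

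$$
\boxed{\;\int k^2\,d\sigma=\frac{4\pi}{3}\int\frac{d^2k}{k^2}\,\alpha_Sf_{WW}(k^2)\,\Phi(k)\;} \tag{26}
$$

This is the second moment of (6) with $f$ replaced by $f_{WW}$. The usual identification of $f_{WW}$ in dijet production requires a hard scale well above the saturation scale [3]; eq. (26) holds for any ratio of the two. If the gluon has a perturbative tail, both sides of (26) grow with the ultraviolet cut-off, and they are equal at each value of it. Eq. (23) needs no cut-off.

The sum rule lets us find the error of ITMD without a model. In that scheme the square bracket in (2) is replaced by $-i\int_y^xdz\cdot A(z)$, taken along the straight line [6, 7]. At fixed $r$, its Fourier transform has squared norm $2(1-\cos k\cdot r)\,\|r\cdot\tilde A\|^2/(k\cdot r)^2$. Let $\theta$ be the angle between $k$ and $r$. The interference of $\tilde A_\parallel$ with $\tilde A_\perp$ is odd in $\theta$ and integrates to zero, which leaves

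$$
\int k^2d\sigma_{\rm ITMD}=\frac{4\pi}{3}\int d^2r\,|\psi|^2\int\frac{d^2k}{k^2}\,\alpha_S\,(f_\parallel+f_\perp\tan^2\theta)\,(1-\cos k\cdot r). \tag{27}
$$

Subtracting (26), we obtain

$$
\int k^2\,(d\sigma_{\rm ITMD}-d\sigma)=\frac{4\pi}{3}\int d^2r\,|\psi|^2\int\frac{d^2k}{k^2}\,\alpha_Sf_\perp(k^2)\,E(|k||r|), \tag{28}
$$

where $E(z)$ is the angular average of $(\tan^2\theta-1)[1-\cos(z\cos\theta)]$. We have $E(0)=E'(0)=0$, while $E''(z)$ is the average of $-\cos2\theta\,\cos(z\cos\theta)$, which is $J_2(z)$. A classical inequality [14] states that $\int_0^zJ_\mu(z')\,dz'>0$ for $z>0$ and $\mu\ge0$. Hence $E(z)>0$ for all $z>0$.

ITMD therefore overestimates the second moment of the imbalance for every target, unless $f_\perp=0$, that is, unless the gluons are completely linearly polarized. For this moment, the sum of all genuine higher twists is fixed by the two leading-twist gluon distributions.

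In summary, the formula of [1] remains predictive under arbitrary multiple scattering. Its error is the single trace (10). For the dijet rate and the azimuthal harmonics this error is bounded by diffraction, and for the second moment of the imbalance it is absorbed exactly by using $f_{WW}$. These statements concern the eikonal $q\bar q$ cross section at fixed $x_g$, with small $x$ evolution included in the target ensemble. They do not bound the corrections from hard or Sudakov gluon emission [8], or from the variation of $x_g$ over the phase space [9], and we have made no comparison with data. A discrepancy larger than (16), however, could not be attributed to eikonal rescattering of the pair in any target obeying (4).

**References**

[1] J. Kwiecinski, A.D. Martin and A.M. Stasto, "Predictions for dijet production in DIS using small $x$ dynamics", DTP/99/32, Phys. Lett. **B459** (1999) 644.

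[2] N.N. Nikolaev, W. Schäfer, B.G. Zakharov and V.R. Zoller, hep-ph/0303024.

[3] F. Dominguez, C. Marquet, B.-W. Xiao and F. Yuan, Phys. Rev. **D83** (2011) 105005.

[4] A. Dumitru, J. Jalilian-Marian, T. Lappi, B. Schenke and R. Venugopalan, arXiv:1108.4764.

[5] E. Iancu and D.N. Triantafyllopoulos, arXiv:1112.1104; see also arXiv:1209.3183.

[6] P. Kotko, K. Kutak, C. Marquet, E. Petreska, S. Sapeta and A. van Hameren, JHEP **09** (2015) 106; T. Altinoluk, R. Boussarie and P. Kotko, JHEP **05** (2019) 156.

[7] R. Boussarie, H. Mäntysaari, F. Salazar and B. Schenke, JHEP **09** (2021) 178, arXiv:2106.11301.

[8] P. Caucal, F. Salazar and R. Venugopalan, JHEP **11** (2021) 222; P. Caucal, F. Salazar, B. Schenke, T. Stebel and R. Venugopalan, arXiv:2304.03304.

[9] S. Mukherjee, V.V. Skokov, A. Tarasov, S. Tiwari and F. Yao, arXiv:2602.15137; T. Altinoluk, G. Beuf, A. Czajka and C. Marquet, arXiv:2603.09960; T. Kar, S. Mukherjee, V. Skokov, S. Tiwari and F. Yao, arXiv:2609.12363.

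[10] C. Marquet, B.-W. Xiao and F. Yuan, Phys. Lett. **B682** (2009) 207.

[11] K.I. Babenko, Izv. Akad. Nauk SSSR Ser. Mat. **25** (1961) 531; W. Beckner, Ann. Math. **102** (1975) 159.

[12] K. Golec-Biernat and M. Wüsthoff, Phys. Rev. **D59** (1999) 014017.

[13] A. Kovner, M. Lublinsky and H. Weigert, hep-ph/0608258.

[14] R.G. Cooke, J. London Math. Soc. **12** (1937) 180; G. Gasper, SIAM J. Math. Anal. **6** (1975) 868.
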